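\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\lda}{\lambda}
\newcommand{\pM}{\partial M}

\title[Classification of 2D Ancient Ricci Flows with Boundary]{Classification of Nonnegatively Curved Ancient Ricci Flows on Surfaces with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the nonnegatively curved ancient Ricci flows of bounded boundary length on every compact surface with boundary, for an arbitrary smooth prescribed geodesic curvature. Each such flow emerges from a flat surface with finitely many cylindrical ends capped by cigar solitons. It is determined by this surface, the positions of the cigars, and at most one further parameter. A spectral inequality decides which flat surfaces occur. For convex boundary, the positively curved flows correspond to the strictly convex plane domains. For concave boundary, we obtain new ancient flows of every topological type with arbitrarily many cigar tips.
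\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On closed surfaces, ancient Ricci flows are scarce. Daskalopoulos, Hamilton and \v{S}e\v{s}um \cite{DHS12} proved that the only ones on the sphere are the round solutions and the King--Rosenau solutions. The latter consist, at very negative times, of two cigar solitons joined by a long flat cylinder. Curve shortening flow has a richer theory. Angenent and You \cite{AY21} built ancient solutions from any number of grim reapers, and Choi, Seo, Su and Zhao \cite{CSSZ26} recently classified the embedded ancient solutions of finite total curvature.

On a surface with boundary it is natural to prescribe the geodesic curvature, as in the work of Brendle \cite{Bre02} and Cortissoz--Murcia \cite{CoMu19}. The first classification theorem for this problem is due to Bang, Chen and Du \cite{BCD26}, following results for free boundary flows such as \cite{BL23,BBC25}. They assume that the geodesic curvature is a positive constant and that the diameter is uniformly bounded. They prove that there is then exactly one positively curved ancient solution, up to time translation and diffeomorphism. It is rotationally symmetric and emerges from the flat disk.

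We treat arbitrary boundary data and arbitrary topology. Let $M$ be a compact connected surface with $\pM\neq\emptyset$, and let $k\in C^\infty(\pM)$ be any function. Our sign convention gives the unit disk $k=1$. We study
\begin{equation}\label{RF}
\begin{cases}
\partial_t g=-Rg&\text{on }M\times(-\infty,T),\\
k_{g(t)}=k&\text{on }\pM\times(-\infty,T),\\
R\ge0,\quad \sup_t L(t)<\infty,
\end{cases}
\end{equation}
where $R$ is the scalar curvature and $L(t)$ is the length of $\pM$. The length bound is automatic when $k>0$, and the sign of $R$ is automatic when $k\le0$. Solutions that agree for all sufficiently negative times are identified.

\subsection{Main results}

Let $P=\{p_1,\dots,p_m\}$ be a set of $m\ge0$ interior points, and put $\Sigma=M\setminus P$. A flat metric $\gamma$ on $\Sigma$ is \emph{$k$-flat} if $\pM$ has geodesic curvature $k$ and there are disjoint coordinate disks $D_j=\{|z_j|\le1\}$ in the interior of $M$, centered at $p_j$, on which
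\[
\gamma=c_j\frac{|dz_j|^2}{|z_j|^2},\qquad c_j>0 .
\]
Thus every end of $(\Sigma,\gamma)$ is a half-cylinder. We fix such coordinates for each $\gamma$. The cigar solitons that cap the $j$-th end are
\begin{equation}\label{cigar}
\frac{c_j|dz_j|^2}{|z_j|^2+b_je^{\lda_jt}},\qquad b_j>0,\qquad \lda_j:=\frac4{c_j},
\end{equation}
and $\lda_j$ is their scalar curvature at the tip. Define
\[
\lda_0:=\sup\Big\{\int_{\pM}kf^2-\int_\Sigma|\nabla f|^2\;:\;f\in C_c^\infty(\Sigma),\ \int_\Sigma f^2=1\Big\},
\]
where $f$ need not vanish on $\pM$. If $\lda_0>0$, it is an eigenvalue of $\Delta_\gamma$ with the Robin condition $\partial_\nu f=kf$, and $\phi_0$ denotes its positive eigenfunction of unit $L^2$ norm. We call $\gamma$ \emph{admissible} if
\[
\lda_0<\lda_j\qquad\text{for }j=1,\dots,m.
\]

\begin{theorem}\label{main}
For every solution of \eqref{RF} there are a unique $k$-flat metric $\gamma$, unique numbers $b_1,\dots,b_m>0$ and, if $\lda_0>0$, a unique number $a\ge0$, such that as $t\to-\infty$:
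\begin{enumerate}
\item[(i)] $g(t)\to\gamma$ smoothly on compact subsets of $\Sigma$;
\item[(ii)] the ratio of $g(t)$ to the cigar \eqref{cigar} tends to $1$ uniformly on $D_j$;
\item[(iii)] if $\lda_0>0$, then $e^{-\lda_0t}\log(\gamma/g(t))\to a\phi_0$ locally uniformly on $\Sigma$.
\end{enumerate}
The metric $\gamma$ is admissible. Conversely, for every admissible $\gamma$ and every choice of these numbers, exactly one solution of \eqref{RF} satisfies \textup{(i)--(iii)}. It is static if $m=0$ and $a$ is zero or absent, and it has $R>0$ otherwise.
\end{theorem}

When $k$ has a sign, the list of flat metrics can be made explicit.

\begin{corollary}[Convex boundary]\label{convex}
If $k>0$, every ancient solution with $R\ge0$ converges backward in time to a smooth plane domain with positively curved boundary. Every such domain is the backward limit of the static solution and, up to time translation, of exactly one positively curved solution. The latter has all the symmetries of the domain.
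\end{corollary}

For constant $k$ the domain is a round disk. This recovers the existence and uniqueness theorem of \cite{BCD26}, without the diameter hypothesis.

\begin{corollary}[Concave boundary]\label{concave}
Let $k\le0$, $k\not\equiv0$, and fix a conformal class on $M$. Every ancient solution has $R\ge0$. The ancient solutions of bounded boundary length in this class are in bijection with the pairs $(P,b)$, where $P$ is a set of $m>\chi(M)$ interior points and $b\in(0,\infty)^P$. The solution given by $(P,b)$ has a cigar tip at each point of $P$, and $\int_MR\,dA\to4\pi m$ as $t\to-\infty$.
\end{corollary}

Concave boundary therefore produces a $3m$-parameter family of ancient solutions for every $m>\chi(M)$ with $m\geq1$, on every surface and in every conformal class. On the disk $m\ge2$, so none of them is rotationally symmetric.

For $k<0$, bounded boundary length is equivalent to bounded total curvature, the analogue of the hypothesis in \cite{CSSZ26}. It is not automatic, as Appendix \ref{app} shows. We do not classify solutions of unbounded boundary length, or solutions whose curvature is negative somewhere.

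Three difficulties arise that are absent for constant $k>0$. First, curvature concentrates as $t\to-\infty$. As in \cite{DHS12}, the inequality of Brezis and Merle \cite{BM91} reduces this to finitely many points. However, the analysis of \cite{DHS12} uses Hamilton's Harnack inequality and the fact that the total curvature is $8\pi$. We have neither, and the limit could a priori have conical ends of any angle. We exclude them by a local argument. Each time the curved region advances a fixed conformal distance at depth $y$ in a cone, the logarithm of the conformal factor at the base drops by at least $c/y$. These drops have a divergent sum.

Second, the cigars must be identified with no symmetry and no curvature bound. We integrate the equation in time and compare the resulting potential with slow travelling fronts. Potentials of this kind are standard in K\"ahler--Ricci flow, and Topping and Yin \cite{TY24} used them to prove uniqueness of flows starting from measures.

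Third, the flat limit may be unstable, and the unstable mode competes with the cigars. That a one-sided ancient flow is governed by the first eigenfunction is familiar from \cite{CM22,BL23,BCD26}. Here the competition produces the admissibility condition, and this same condition supplies the weight in the $L^1$ estimate that proves uniqueness.

\subsection{Outline of the paper}
Section \ref{prelim} fixes notation. Section \ref{barriers} contains the barriers used on the ends, and Section \ref{spectral} the linear theory. The solutions are constructed in Section \ref{construction}. Section \ref{backward} determines the backward limit of an arbitrary solution, and Section \ref{cigars} finds the cigars. Section \ref{uniqueness} proves admissibility and uniqueness, and deduces the main results.

\subsection{AI use disclosure}
This paper, including its proofs, was written by an AI model.

\section{Preliminaries}\label{prelim}

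Let $\gamma$ be $k$-flat. Unless another metric is indicated, $\Delta$, the outward normal $\nu$ and all integrals refer to $\gamma$. On $D_j$ we write $z_j=e^{-x+i\theta}$, so that $\gamma=c_j(dx^2+d\theta^2)$ and $\Delta=c_j^{-1}\Delta_c$ with $\Delta_c=\partial_x^2+\partial_\theta^2$. A bar denotes the average in $\theta$. We extend $x$ by zero to the rest of $\Sigma$ and call $\{x=0\}$ the \emph{core}. Fix a smooth $\vartheta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The positive constants $C$ and $\delta$ are independent of time; $C$ may increase and $\delta$ may decrease from line to line.

The metrics $g(t)=e^{-\psi}\gamma$ solve the first two equations of \eqref{RF} if and only if $\psi-2x$ extends smoothly across each $p_j$ and
\begin{equation}\label{psi}
\psi_t=e^\psi\Delta\psi\quad\text{in }\Sigma,\qquad \partial_\nu\psi=2k(1-e^{-\psi/2})\quad\text{on }\pM .
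\end{equation}
In that case $R=\psi_t$ and $\partial_t(1-e^{-\psi})=\Delta\psi$. As in \cite{BCD26}, the boundary condition becomes linear, $\partial_\nu\eta=k\eta$, in the variable $\eta=e^{\psi/2}-1$. The cigar \eqref{cigar} corresponds to
\[
\psi_j^*:=\log(1+b_je^{2x+\lda_jt}).
\]
The curvature and the area $A(t)$ satisfy
\begin{gather}
\partial_tR=\Delta_gR+R^2,\qquad \partial_{\nu_g}R=kR,\label{Reqn}\\
-A'(t)=\int_MR\,dA_g=4\pi\chi(M)-2\int_{\pM}k\,ds_g .\label{GB}
\end{gather}
Solutions of \eqref{RF} thus have bounded total curvature and $A(t)\le C(1+|t|)$ for very negative $t$.

We use the following standard facts about scalar equations with oblique boundary conditions (see \cite{Lie96}, and \cite{CoMu19} for this flow). A smooth metric with geodesic curvature $k$ starts a unique flow, which is $C^{2,1}$ up to the initial time and smooth afterwards. The flow continues while its conformal factor stays between positive constants. Such bounds on a parabolic neighborhood control all derivatives on a smaller one, up to the boundary. The comparison principle holds for either sign of $k$. Finally, if $K'$ is a compact neighborhood of a compact set $K$, the local maximum principle gives
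\begin{equation}\label{sup}
\psi\ge0,\quad\Delta\psi\ge0,\quad\partial_\nu\psi\le|k|\psi\qquad\Longrightarrow\qquad\max_K\psi\le C\int_{K'}\psi .
\end{equation}

The next lemma will take the place of rotational symmetry.

\begin{lemma}\label{osc}
Let $V$ be smooth on $[0,\infty)\times S^1$, with $V-\bar V$ and $f=\Delta_cV$ bounded. There is a universal $C$ such that, for every $y\ge0$,
\[
\max_{x=y}|V-\bar V|\le C\Big(\max_{x=0}|V|+\sup_{x\le y+1}|f|+\sup_{n\ge0}\int_{n\le x\le n+1}|f|\,dx\,d\theta\Big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma=-\frac1{2\pi}\log|1-e^{-|x|+i\theta}|$, the Green function of the full cylinder minus its average in $\theta$. It is integrable, and $|\Gamma|\le Ce^{-|x|}$ for $|x|\ge1$. Extend $f$ by zero. Then $\Gamma*f$ is bounded, and on the circles $x=0$ and $x=y$ it is controlled by the right-hand side. The function $V-\bar V+\Gamma*f$ is bounded and harmonic for $x>0$, so it is controlled by its values on $x=0$.
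\end{proof}

\section{Comparison principles and barriers}\label{barriers}

\subsection{Potentials and travelling fronts}
On a half-cylinder with $\Delta=c^{-1}\Delta_c$, we call a smooth function $W$ a \emph{potential} if $\Delta W=1-e^{-W_t}$.

\begin{lemma}[Potential comparison]\label{potcomp}
Let $W_1,W_2$ be potentials for $t\in[t_1,t_2]$, and let $\ell$ be an affine function of $x$. Suppose $W_1-W_2\le\ell$ at $t=t_1$, at $x=0$, and for all sufficiently large $x$, uniformly in $t$. Then $W_1-W_2\le\ell$ everywhere.
\end{lemma}

\begin{proof}
The functions $\partial_t(W_1-W_2)$ and $\Delta(W_1-W_2)$ have the same sign. Hence $W_1-W_2-\ell-\eps(t-t_1)$ has no positive maximum for any $\eps>0$.
\end{proof}

Put $F(s)=\int_{-\infty}^s\log(1+e^r)\,dr$. Then $F(s)\le e^s$ and $0\le F(s)-\frac12s_+^2\le2$. For $\rho>0$ and a function $X(t)$ with $X'=-\rho/c$, differentiation shows that
\[
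W^{\rho,X}:=c\rho^{-2}F\big(\rho(x-X(t))\big)
\]
is a potential. It satisfies
\begin{equation}\label{front}
0\le W^{\rho,X}-\frac c2(x-X)_+^2\le 2c\rho^{-2}.
\end{equation}
For $\rho=2$ its time derivative is a cigar. For $\rho<2$ it is the potential of a cigar with a cone point, which travels more slowly.

\subsection{Propagation of positivity along a cone}

\begin{lemma}\label{propagation}
Given $\beta,B>0$ there are $Y_0,c_0>0$ with the following property. Let $Y\ge Y_0$, and let $w(x,\tau)$ be smooth on $[0,Y]\times[0,1]$ with
\[
w\ge0,\qquad w_\tau\ge0,\qquad w(Y,\cdot)\ge1,\qquad w_{xx}\le Be^{-\beta(Y-x)}w_\tau .
\]
Then $w(1,1)\ge c_0/Y$.
\end{lemma}

\begin{proof}
Choose $n\ge1$ with $Be^{-\beta n}\le\beta^2/4$, and put $Y_0=n+1$ and $Z=Y-n$. On $[Z-1,Y]$ we have $w_{xx}\le Bw_\tau$. Compare $w$ with the solution of this heat equation with zero initial data and boundary values $0$ and $1$. This gives $w(Z,\tau)\ge c_1(n,B)>0$ for $\tau\ge\frac12$.

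On $[0,Z]\times[\frac12,1]$ let
\[
\underline w=\frac{c_1x}{Z}\Big(\tau-\frac34+\frac14e^{-\beta(Z-x)}\Big).
\]
Then $\underline w_{xx}\ge\frac{\beta^2}4e^{-\beta(Z-x)}\underline w_\tau\ge Be^{-\beta(Y-x)}\underline w_\tau$, and $\underline w\le w$ on the parabolic boundary. Hence $w(1,1)\ge\underline w(1,1)\ge c_1/(4Y)$.
\end{proof}

\section{The Robin heat equation and spectral analysis}\label{spectral}

The linearization of \eqref{psi} at $\psi=0$ is
\begin{equation}\label{lin}
f_t=\Delta f\quad\text{in }\Sigma,\qquad\partial_\nu f=kf\quad\text{on }\pM .
\end{equation}

\subsection{Positive solutions and supersolutions}

\begin{lemma}\label{spec}
\begin{enumerate}
\item[(a)] If $\lda_0>0$, it is a simple isolated eigenvalue with a positive eigenfunction $\phi_0$. On $D_j$, $\phi_0$ is comparable to $e^{-\alpha_jx}$, where $\alpha_j=\sqrt{c_j\lda_0}$, and its derivatives are $O(e^{-\alpha_jx})$.
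\item[(b)] If $\lda_0\le0$, there is a smooth $\phi_*$ on $\Sigma$ with $\inf\phi_*>0$, $\Delta\phi_*\le0$ and $\partial_\nu\phi_*=k\phi_*$.
\item[(c)] If $\lda>\max(\lda_0,0)$, there is a positive $\varphi\in C^\infty(M)$, constant near each $p_j$, with $\Delta\varphi<\lda\varphi$ and $\partial_\nu\varphi>k\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Neumann bracketing along the circles $\partial D_j$ shows that the spectrum in $(0,\infty)$ is discrete. The top eigenvalue is simple with a positive eigenfunction, as usual. The decay follows by separation of variables.

(b) If $m=0$, take the first eigenfunction. Otherwise we argue as in \cite{FCS80}. On $\{x\le r\}$, with the Dirichlet condition at $x=r$, the top eigenvalue is negative. So there is a positive harmonic function there that satisfies the Robin condition and equals $1$ at $x=r$. Normalize it at a fixed point and let $r\to\infty$, using the Harnack inequality. A positive harmonic function on a half-cylinder is bounded below by its minimum on the boundary circle.

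(c) The form $\int_\Sigma(|\nabla f|^2+\lda f^2)-\int_{\pM}kf^2$ is coercive on $H^1(\Sigma)$. Minimization gives $f\ge0$ with $\Delta f=\lda f$ and $\partial_\nu f-kf=1$. It decays exponentially on the ends, together with its derivatives. Take $\varphi=\vartheta(x-r)f+\eps$, first choosing $\eps>0$ with $\eps\max|k|<1$ and then $r$ large.
\end{proof}

\subsection{The unstable mode}

\begin{lemma}\label{liouville}
Let $\lda_0>0$. If $f$ solves \eqref{lin} for all $t\in\mathbb R$, with $|f|\le Ce^{\lda_0t}$ and $\int f\phi_0=0$, then $f\equiv0$.
\end{lemma}

\begin{proof}
On each end compare $\pm f$ with $C'e^{\lda_0t}\phi_0+\eps(1+x)$, starting at a time when $|f|\le\eps$. This gives $|f|\le C'e^{\lda_0t}\phi_0$, so $\|f(t)\|_{L^2}\le Ce^{\lda_0t}$. The spectral gap gives $\lda'<\lda_0$ with $\|f(t)\|_{L^2}\le e^{\lda'(t-s)}\|f(s)\|_{L^2}$ for $s<t$. Let $s\to-\infty$.
\end{proof}

Suppose that $\lda_0>0$ and $\gamma$ is admissible. Admissibility says precisely that $\lda_0/\alpha_j<2/c_j$, so we can choose $\sigma_j$ strictly between these numbers. For $t\le0$ define $\Phi=\phi_0$ on the core and $\Phi=\vartheta(x+\sigma_jt)\phi_0$ on $D_j$. The two inequalities for $\sigma_j$ give
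\begin{equation}\label{Phi}
\begin{gathered}
|\Phi_t|+|\Delta\Phi-\lda_0\Phi|\le Ce^{(\lda_0+\delta)t},\\
e^{2x+\lda_jt}\le Ce^{\delta t}\quad\text{on }D_j\cap\operatorname{supp}\Phi(\cdot,t).
\end{gathered}
\end{equation}

\section{Construction of the ancient solutions}\label{construction}

Fix an admissible $\gamma$, numbers $b_j>0$, and $a\ge0$ if $\lda_0>0$.

\subsection{Approximate solutions}
Let $\psi^\sharp=(1-\vartheta(x))\psi_j^*$ on $D_j$ and $\psi^\sharp=0$ on the core. Put
\[
\hat\psi=\psi^\sharp+f,\qquad f=2\log\big(1+\tfrac a2e^{\lda_0t}\Phi\big),
\]
with $f=0$ if $\lda_0\le0$. The metric $\hat g=e^{-\hat\psi}\gamma$ is smooth on $M$. Its geodesic curvature is exactly $k$, because $e^{\hat\psi/2}-1$ satisfies the Robin condition. Write $\hat R=e^{\hat\psi}\Delta\hat\psi$ and $\mathcal E=\hat\psi_t-\hat R$. Then
\[
\mathcal E=(\psi^\sharp_t-e^{\psi^\sharp}\Delta\psi^\sharp)+(f_t-\Delta f)-(e^f-1)e^{\psi^\sharp}\Delta\psi^\sharp-(e^{\hat\psi}-1)\Delta f .
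\]
The first term is supported where $0\le x\le1$ and is $O(\sum_je^{\lda_jt})$. By \eqref{Phi}, the other three are $O(e^{(\lda_0+\delta)t})$, and $f_t\ge-Ce^{2\lda_0t}$. Hence there is $\lda'>\max(\lda_0,0)$ such that
\begin{equation}\label{error}
|\mathcal E|\le Ce^{\lda't},\qquad-Ce^{\lda't}\le\hat\psi_t\le C,\qquad\hat R\ge-Ce^{\lda't}.
\end{equation}
Fix $\lda$ with $\max(\lda_0,0)<\lda<\lda'$, take $\varphi$ from Lemma \ref{spec}(c), and put $h=e^{\lda t}\varphi$ and $K=2\lda^{-1}\max\varphi$.

\begin{lemma}\label{subsuper}
For $t$ less than some $t_0$, the functions
\[
\psi^\pm(t)=\hat\psi(t\pm Ke^{\lda t})\pm h
\]
are a supersolution and a subsolution of \eqref{psi}, and $\psi^-\le\hat\psi\le\psi^+\le\psi^-+Ce^{\lda t}$.
\end{lemma}

\begin{proof}
The ordering follows from \eqref{error}. With $\mathcal E$ and $\hat R$ evaluated at the shifted time,
\begin{align*}
\psi^\pm_t-e^{\psi^\pm}\Delta\psi^\pm={}&(1\pm K\lda e^{\lda t})\mathcal E+(1\pm K\lda e^{\lda t}-e^{\pm h})\hat R\\
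&\pm(\lda h-e^{\psi^\pm}\Delta h).
\end{align*}
For very negative $t$ we have $0\le\pm(1\pm K\lda e^{\lda t}-e^{\pm h})\le1$. Moreover $\Delta\varphi$ has compact support in $\Sigma$, and there $\psi^\pm\to0$. So $\lda h-e^{\psi^\pm}\Delta h\ge C^{-1}e^{\lda t}$. By \eqref{error}, $\pm(\psi^\pm_t-e^{\psi^\pm}\Delta\psi^\pm)>0$. On $\pM$,
\[
\partial_\nu\psi^\pm-2k(1-e^{-\psi^\pm/2})=\pm e^{\lda t}\big(\partial_\nu\varphi-k\varphi+o(1)\big),
\]
which also has the required sign.
\end{proof}

\subsection{Existence of the ancient solution}

\begin{proposition}[Existence]\label{existence}
There is a solution of \eqref{RF} that satisfies \textup{(i)--(iii)} with the given data.
\end{proposition}

\begin{proof}
Let $g_n=e^{-\psi_n}\gamma$ be the flow with $g_n(-n)=\hat g(-n)$. The metrics $e^{-\psi^\pm}\gamma$ are smooth on $M$, so the comparison principle gives $\psi^-\le\psi_n\le\psi^+$. Hence $g_n$ exists up to time $t_0$, and a subsequence converges smoothly to an ancient flow with $|\psi-\hat\psi|\le Ce^{\lda t}$. This flow has bounded boundary length. Since $\lda>\lda_0$ and $\lda_j>\lda_0$, it satisfies (i)--(iii).

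It remains to show $R\ge0$. After decreasing $t_0$, independently of $n$, we have $h_t\ge\Delta_{g_n}h$ and $\partial_{\nu_{g_n}}h\ge kh$, as in the proof of Lemma \ref{subsuper}. By \eqref{error}, $R_{g_n}\ge-Ce^{-\lda'n}$ at time $-n$. Equation \eqref{Reqn} and the maximum principle give
\[
R_{g_n}\ge-Ce^{-(\lda'-\lda)n}h\qquad\text{on }M\times[-n,t_0].
\]
The right-hand side tends to zero as $n\to\infty$.
\end{proof}

\section{The backward limit}\label{backward}

From now on $g(t)$ is any solution of \eqref{RF}. After a time translation it is defined for $t\le0$.

\subsection{Convergence to a flat metric}

\begin{proposition}\label{flatlimit}
There is a finite set $P=\{p_1,\dots,p_m\}$ of interior points such that, as $t\to-\infty$, $g(t)$ increases to a flat metric $\gamma$ on $M\setminus P$ with geodesic curvature $k$. The convergence is smooth on compact sets. In an isothermal coordinate $z$ centered at $p_j$,
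\[
\gamma=|z|^{-2-2\beta_j}e^{H_j}|dz|^2,
\]
with $\beta_j\ge0$ and $H_j$ harmonic.
\end{proposition}

\begin{proof}
In this proof, unmarked operators and integrals refer to $g_0=g(0)$, whose curvature is $R_0$. Write $g(t)=e^vg_0$. As $t\downarrow-\infty$, the function $v\ge0$ increases to a limit $v_\infty\le\infty$. The averages $V_T=\frac1T\int_{-T}^0v\,dt$ increase to the same limit as $T\to\infty$, and
\begin{gather*}
-\Delta V_T=\mu_T-R_0,\qquad \mu_T:=\frac{e^{v(-T)}-1}T,\\
\partial_\nu V_T=f_T:=\frac2T\int_{-T}^0k(e^{v/2}-1)\,dt .
\end{gather*}
By \eqref{GB} the measures $\mu_T$ have bounded mass. Along a sequence $T\to\infty$ they converge weakly to a measure $\mu\geq0$ on $M$. Since $\mu_T\le e^{v_\infty}/T$,
\begin{equation}\label{nomass}
\mu\text{ vanishes on every open set on which $e^{v_\infty}$ is integrable.}
\end{equation}

\emph{The measure $\mu$.} Write $V_T=h_T+G(\mu_T-R_0)$, where $h_T$ is harmonic and $G$ is the Dirichlet Green operator. The length bound says that $e^{V_T/4}$ is bounded in $L^2(\pM)$. Its harmonic extension is therefore bounded in $H^{1/2}(M)\subset L^4(M)$, and it dominates the subharmonic function $e^{h_T/4}$. So $h_T$ increases to a harmonic function $h_\infty$ with $e^{h_\infty}\in L^1(M)$. Passing to the limit in distributions,
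\[
v_\infty=h_\infty+G(\mu-R_0)\quad\text{a.e.,}
\]
where only the interior part of $\mu$ contributes.

If $p$ is an interior point with $\mu(\{p\})<4\pi$, then $e^{G\mu}$ is integrable near $p$. This is the Brezis--Merle inequality \cite{BM91}, which follows from Jensen's inequality and $G(p,q)\le-\frac1{2\pi}\log d(p,q)+C$. By \eqref{nomass}, the interior part of $\mu$ is a finite sum $\sum_j4\pi(1+\beta_j)\delta_{p_j}$ with $\beta_j\ge0$. Then $e^{v_\infty}\le Ce^{h_\infty}$ near $\pM$, and \eqref{nomass} gives $\mu(\pM)=0$.

\emph{Regularity at the boundary.} By the length bound, $f_T\to f:=2k(e^{v_\infty/2}-1)$ in $L^1(\pM)$. Let $N$ be the Neumann Green function, so that $|N(p,q)|\le C(1+|\log d(p,q)|)$. We pass to the limit in Green's formula for $V_T$, using that $\mu_T\to0$ in $L^1$ near $\pM$. We find that $v_\infty$ agrees, a.e.\ in $M$ and a.e.\ on $\pM$, with
\[
\tilde v=\text{const}+\int_MN\,(d\mu-R_0\,dA)+\int_{\pM}Nf\,ds .
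\]
Split $f$ into a bounded part and a part with small $L^1$ norm. Jensen's inequality then gives $e^{\tilde v}\in L^q(\pM)$ for all $q<\infty$. Hence $f\in L^q(\pM)$, and $\tilde v$ is H\"older continuous up to $\pM$. By Schauder estimates it is smooth on $M\setminus P$. Thus $\gamma=e^{\tilde v}g_0$ is flat, has geodesic curvature $k$, and has the stated form at $p_j$.

Finally, $\psi=\tilde v-v$ is nonnegative, subharmonic and solves \eqref{psi}. It decreases to $0$ a.e.\ as $t\to-\infty$. By \eqref{sup} the convergence is locally uniform, and hence smooth.
\end{proof}

\subsection{Conical ends do not occur}

\begin{proposition}\label{nocone}
Every $\beta_j$ vanishes, and $\gamma$ is $k$-flat.
\end{proposition}

\begin{proof}
Suppose $\beta=\beta_j>0$. Write $z=e^{-x+i\theta}$, and now define $v$ by $g(t)=e^v(dx^2+d\theta^2)$ for $x\ge0$. Then $v+2x$ is smooth at $z=0$, $|v|\le C$ for $0\le x\le1$, and
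\[
\partial_te^v=\Delta_cv\le0,\qquad\int|\Delta_cv|\,dx\,d\theta\le C,\qquad v\le2\beta x+C .
\]
Choose $t_*\le-2$ so that $|\bar v_x(0,s)-2\beta|\le\beta/2$ for $s\le t_*/2$. Call a pair $(t,y)$ \emph{good} if $t\le t_*$ and
\[
e^{v(x,\theta,t)}\le\tfrac14\beta^2|t|e^{-\beta(y-x)}\qquad\text{for }0\le x\le y .
\]

\begin{claim}\label{step}
There are $N,y_*,c_0>0$ such that, if $(t,y)$ is good and $y\ge y_*$, then there is $t'>t$ for which $(t',y-N)$ is good and $\bar v(1,t)-\bar v(1,t')\ge c_0/y$.
\end{claim}

For each $n$, the pair $(t,y_*+nN)$ is good when $t$ is sufficiently negative. Applying the claim $n$ times shows that the oscillation of $\bar v(1,\cdot)$ is at least $c_0\sum_{i=1}^n(y_*+iN)^{-1}$. For large $n$ this contradicts the bound on $|v|$.

We now prove the claim. Let $V=\frac2{|t|}\int_t^{t/2}v\,ds$. Then $v(t/2)\le V\le v(t)$, and for $x\le y$,
\[
0\le-\Delta_cV\le\tfrac2{|t|}e^{v(t)}\le\tfrac12\beta^2e^{-\beta(y-x)} .
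\]
Integrating gives $\beta\le\bar V_x\le\frac52\beta$ on $[0,y]$. By Lemma \ref{osc}, $|V-\bar V|\le C_0$ for $x\le y-1$, with $C_0$ independent of $t$ and $y$. Put $\ell=\bar V(y-1)$. Then $\beta y-C\le\ell\le\log(\beta^2|t|/4)$, and
\begin{equation}\label{upper}
v(x,\theta,s)\le\ell+C_0-\beta(y-1-x)\qquad\text{for }s\ge t/2,\ x\le y-1 .
\end{equation}

Let $t_1=-\eps e^\ell$, with $\eps\le2/\beta^2$ to be chosen. Then $t_1\ge t/2$, and $t_1/2\le t_*$ if $y_*$ is large in terms of $\eps$. Since $A(t_1)\le C|t_1|$, Jensen's inequality gives $Y\in[y-2,y-1]$ with $\bar v(Y,t_1)\le\ell+\log(C\eps)$. On the other hand, $\bar v(Y,t)\ge\bar V(Y)\ge\ell-\frac52\beta$. We fix $\eps$ so small that $\bar v(Y,t)-\bar v(Y,t_1)\ge1$.

For $\tau\in[0,1]$ set $s=(1-\frac\tau2)t_1$ and $w(x,\tau)=\bar v(x,t)-\bar v(x,s)$. Then $w\ge0$, $w_\tau\ge0$ and $w(Y,\cdot)\ge1$. Put $B=e^{C_0}/\eps$. Since $\bar v(\cdot,t)$ is concave and $v_s\le0$, \eqref{upper} gives
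\[
w_{xx}\le-\bar v_{xx}(x,s)=\overline{e^v|v_s|}\le2Be^{-\beta(Y-x)}w_\tau\qquad\text{for }x\le Y .
\]
Lemma \ref{propagation} yields $\bar v(1,t)-\bar v(1,t')\ge c_0/y$ with $t'=t_1/2$. By \eqref{upper} again, $e^{v(t')}\le2B|t'|e^{-\beta(y-1-x)}$. So $(t',y-N)$ is good once $2Be^{-\beta(N-1)}\le\beta^2/4$. This proves the claim, and hence $\beta_j=0$.

Now write $e^{H_j}=c_j|\mathcal F|^2$ with $\mathcal F$ holomorphic and $\mathcal F(0)=1$. The equation $dz_j/z_j=\mathcal F\,dz/z$ defines a local coordinate $z_j$. After rescaling, it has the properties required of a $k$-flat metric.
\end{proof}

\section{Cigar asymptotics}\label{cigars}

We now have $g(t)=e^{-\psi}\gamma$ with $\gamma$ $k$-flat, where $\psi$, $\psi_t$ and $\Delta\psi$ are nonnegative and $\psi\to0$ locally smoothly as $t\to-\infty$.

\subsection{Decay away from the tips}

\begin{lemma}\label{linear}
There are $\sigma,C_1>0$ such that $\psi\le C_1$ on $\{x\le\sigma|t|\}$.
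\end{lemma}

\begin{proof}
It suffices to consider one end and very negative $t$. The function $\Psi=\int_t^{t+1}\psi\,ds$ satisfies $0\le\Delta\Psi\le1$, so $|\Psi-\bar\Psi|\le C$ by Lemma \ref{osc}. Since $\psi$ is monotone in time,
\begin{equation}\label{radial}
\psi(x,\theta,t-1)-C\le\bar\psi(x,t)\le\psi(x,\theta,t+1)+C .
\end{equation}
The function $\bar\psi(\cdot,t)$ is convex and unbounded, with $\bar\psi(0,t)\le\frac12$. So $\{\bar\psi\le1\}$ is an interval $[0,X]$, and $\bar\psi\ge x/(2X)$ for $x\ge X$. By \eqref{radial}, the $g(t+1)$-area of $D_j$ is at most $CX$. However,
\begin{equation}\label{rate}
\frac d{dt}\operatorname{Area}_{g(t)}(D_j)=-\int_{D_j}\Delta\psi=-2\pi\big(2-\bar\psi_x(0,t)\big)\longrightarrow-4\pi .
\end{equation}
Hence $X\ge|t|/C$, and the first inequality in \eqref{radial} finishes the proof.
\end{proof}

\begin{lemma}\label{mode}
Suppose $\lda_0>0$, and let
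\[
I(t)=\int_\Sigma\phi_0\psi,\qquad J(t)=\int_\Sigma\phi_0(\psi-1+e^{-\psi}).
\]
As $t\to-\infty$, $e^{-\lda_0t}I$ has a limit $a\in[0,\infty)$ and $e^{-\lda_0t}J\to0$. Moreover $\psi\le Ce^{\lda_0t}$ on the core.
\end{lemma}

\begin{proof}
Since $\psi\le2x+C$, both $I$ and $J$ tend to zero, and $J'\ge0$. By \eqref{sup}, $\psi\le CI$ on the core. Multiply $\psi_t=\Delta\psi+\partial_t(\psi-1+e^{-\psi})$ by $\phi_0$ and integrate by parts:
\[
I'=\lda_0I+J'+\int_{\pM}\phi_0(\partial_\nu\psi-k\psi)=\lda_0I+J'+O(I^2).
\]
For very negative $t$ we get $I'\ge\frac12\lda_0I$, so $I\le Ce^{\lda_0t/2}$. Then $I'\ge(\lda_0-Ce^{\lda_0t/2})I$, so $I\le Ce^{\lda_0t}$. Consequently
\[
(e^{-\lda_0t}I)'=e^{-\lda_0t}J'+O(e^{\lda_0t}).
\]
Thus the limit $a$ exists and $e^{-\lda_0t}J'$ is integrable. Finally, $e^{-\lda_0t}J(t)\le\int_{-\infty}^te^{-\lda_0s}J'\,ds\to0$.
\end{proof}

\begin{lemma}\label{decay}
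After decreasing $\sigma$, we have $\psi\le Ce^{\delta t}$ on $\{x\le\sigma|t|\}$.
\end{lemma}

\begin{proof}
Let $\Omega=\{x\le\sigma|t|\}$ be the region of Lemma \ref{linear}. There $\psi_t\le e^{C_1}\Delta\psi$. Choose $\kappa>0$ with $e^{C_1}\kappa\le\sigma c_j$ for all $j$, and let $\omega(t)$ be the maximum of $\psi(\cdot,t)$ on the core. On each end, for $t\le t_1$, the function
\[
\omega(t_1)+\eps(1+x)+C_1e^{\kappa(x+\sigma t)}
\]
is a supersolution of this linear equation. It dominates $\psi$ at $x=0$ and at $x=\sigma|t|$. It also does so at all sufficiently negative times, since $\psi\le C_1$ and $\psi\to0$ locally. Letting $\eps\to0$,
\begin{equation}\label{endbound}
\psi\le\omega(t)+C_1e^{\kappa(x+\sigma t)}\quad\text{in }\Omega .
\end{equation}
So it suffices to show that $\omega$ decays exponentially, and then to halve $\sigma$. If $\lda_0>0$, this is Lemma \ref{mode}.

Suppose $\lda_0\le0$. The function $\eta=e^{\psi/2}-1$ is comparable to $\psi$ in $\Omega$. It satisfies $\Delta\eta\ge\frac12e^{\psi/2}\Delta\psi\ge0$, and therefore
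\[
\eta_t\le e^{C_1}\Delta\eta\quad\text{in }\Omega,\qquad\partial_\nu\eta=k\eta .
\]
Take $\phi_*$ from Lemma \ref{spec}(b) and put $\Theta=K\phi_*+(1-\vartheta(x))e^{\kappa x}$. For large $K$ we have $e^{C_1}\Delta\Theta\le\kappa\sigma\Theta$ and $\Theta\ge e^{\kappa x}$. Hence $\eps\phi_*+Ce^{\kappa\sigma t}\Theta$ is a supersolution satisfying the Robin condition. For large $C$, independent of $\eps$, it dominates $\eta$ at $x=\sigma|t|$. By \eqref{endbound} it also does so at all sufficiently negative times. Letting $\eps\to0$ gives $\omega\le Ce^{\kappa\sigma t}$.
\end{proof}

\subsection{Identification of the cigars}
By Lemma \ref{decay}, the function $W=\int_{-\infty}^t\psi\,ds$ is finite on $\Sigma$, and $W\le Ce^{\delta t}$ for $x\le\sigma|t|$. It satisfies $\Delta W=1-e^{-\psi}$, so it is smooth and is a potential on each end.

\begin{proposition}\label{tips}
For each $j$ there is $b_j>0$ such that
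\begin{equation}\label{uniform}
\sup_{D_j}|\psi-\psi_j^*|\le Ce^{\delta t}.
\end{equation}
Moreover, with $W_j^*=\int_{-\infty}^t\psi_j^*\,ds$,
\begin{equation}\label{potbound}
\sup_{D_j}|W-W_j^*|(\cdot,t)\le\max_{\partial D_j}\,(W+W_j^*)(\cdot,t).
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $j$ and assume $\sigma\le1/c$.

\emph{Step 1: the choice of $b$.} Fix a time. In the coordinate $z$, the Euclidean Laplacian of $W-\frac c2x^2$ is minus the conformal factor of $g(t)$, which is smooth at $z=0$. So $W-\frac c2x^2$ is a smooth function of $z$ plus a function $H$ harmonic on the punctured disk. Since $W\ge0$, we have $H\ge-C(1+x^2)$. The average $\bar H$ is affine in $x$, so $\int|H|\,d\theta=O(x^2)$. Hence $H$ has no exponentially growing Fourier modes, and $H-\bar H$ is bounded. Because $W_t-2x$ is smooth at $z=0$, we conclude that for some $\xi\in\mathbb R$,
\begin{equation}\label{expansion}
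W=\frac c2(x-X_*(t))^2+O(1)\quad\text{as }x\to\infty,\qquad X_*(t)=\xi-\frac{2t}c,
\end{equation}
locally uniformly in $t$. Take $b=e^{-2\xi}$, so that $W^*=W^{2,X_*}$. Then $W-W^*$ is bounded on the end, locally uniformly in $t$.

\emph{Step 2: a lower bound.} Let $X_*(t)\ge0$. On $\{x\ge X_*\}$ the function $W-\frac c2(x-X_*)^2$ is bounded and superharmonic, and it is nonnegative at $x=X_*$. So it is nonnegative. By \eqref{front}, $W\ge W^*-C$ on the whole end.

\emph{Step 3: an upper bound along a sequence of times.} Let $T$ be large. At time $-T$ we have $0\le W\le1$ for $x\le\sigma T$, and $0\le\bar W_{xx}\le c$. Thus $\bar W_x\le1$ at $x=\sigma T-1$. Also $|W-\bar W|\le C$ by Lemma \ref{osc}. Therefore
\[
W(\cdot,-T)\le\frac c2\Big(x-\frac{\sigma T}2\Big)_+^2+C,
\]
with $C$ independent of $T$.

Consider the slow front $W^{\rho,X}$ with $\rho=c\sigma/4$ and $X(t)=\sigma(T-t)/4$. For large $T$ we have $X<X_*$ at time $-T$ and $X>X_*$ at time $0$. Let $t_T$ be the time at which $X=X_*$. Since $X_*(t_T)\ge\sigma T/4$, we have $t_T\to-\infty$ as $T\to\infty$. For $t<t_T$, \eqref{front} and \eqref{expansion} show that $W-W^{\rho,X}\to-\infty$ as $x\to\infty$. Moreover $W\le W^{\rho,X}+C$ at $t=-T$ and at $x=0$. By Lemma \ref{potcomp} and continuity, this inequality holds everywhere at time $t_T$. The two fronts are at the same position at that time, so \eqref{front} and Step 2 give
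\[
|W-W^*|(\cdot,t_T)\le C,
\]
with $C$ independent of $T$.

\emph{Step 4: conclusion.} Fix $t$ and $\eps>0$, and let $\Lambda$ be the right-hand side of \eqref{potbound}. Both $W$ and $W^*$ tend to zero locally uniformly as $t\to-\infty$. So Step 3 gives $|W-W^*|\le\eps(1+x)$ at time $t_T$ when $T$ is large. Apply Lemma \ref{potcomp} on $[t_T,t]$, in both directions, with $\ell=\Lambda+\eps(1+x)$. Letting $\eps\to0$ proves \eqref{potbound}. In particular $|W-W^*|\le Ce^{\delta t}$.

Since $\psi_t\ge0$ and $0\le\psi^*_t\le4/c$, for $0<\tau\le1$ we have
\[
\psi(t)\le\frac{W(t+\tau)-W(t)}\tau\le\psi^*(t)+C\tau+\frac{Ce^{\delta t}}\tau .
\]
The interval $[t-\tau,t]$ gives the corresponding lower bound. Taking $\tau=e^{\delta t/2}$ proves \eqref{uniform}.
\end{proof}

\section{Uniqueness of the ancient solutions}\label{uniqueness}

\subsection{Sharp asymptotics and admissibility}

\begin{proposition}\label{sharp}
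The metric $\gamma$ is admissible. If $\lda_0>0$, then as $t\to-\infty$, $e^{-\lda_0t}\psi\to a\phi_0$ locally uniformly and in $L^1(\Sigma,\phi_0\,dA)$.
\end{proposition}

\begin{proof}
We may assume $\lda_0>0$. Let $X_j(t)=\xi_j-2t/c_j$ be the position of the $j$-th cigar, as in \eqref{expansion}. By \eqref{uniform}, $\psi\ge\frac12$ on $D_j\cap\{x\ge X_j(t)\}$ for very negative $t$. Hence
\[
J(t)\ge C^{-1}e^{-\alpha_jX_j(t)}\ge C^{-1}e^{\sqrt{\lda_0\lda_j}\,t}.
\]
Lemma \ref{mode} gives $J=o(e^{\lda_0t})$. Therefore $\lda_j>\lda_0$, or equivalently $\alpha_j<2$.

Now \eqref{potbound} and Lemma \ref{mode} give, on $D_j$,
\[
0\le\psi(t)\le W(t+1)\le Ce^{\lda_0t}+W_j^*(t+1).
\]
The last term is $O(e^{\lda_jt})$ on compact sets. Since $0<\alpha_j<2$,
\[
\int_{D_j}\phi_0W_j^*\le Ce^{-\alpha_jX_j(t)}\int_{\mathbb R}e^{-\alpha_jr}F(2r)\,dr=o(e^{\lda_0t}).
\]
Let $t_i\to-\infty$. The functions $e^{-\lda_0t_i}\psi(\cdot,t_i+t)$ are locally bounded. By \eqref{psi} they solve linear problems whose coefficients converge locally smoothly to those of \eqref{lin}. A subsequence thus converges locally smoothly to a solution $\psi_\infty$ of \eqref{lin} with $0\le\psi_\infty\le Ce^{\lda_0t}$. By the bounds above, it also converges in $L^1(\phi_0\,dA)$ at each time. So $\int\phi_0\psi_\infty=ae^{\lda_0t}$, and Lemma \ref{liouville} gives $\psi_\infty=ae^{\lda_0t}\phi_0$. The limit does not depend on the sequence.
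\end{proof}

\subsection{Uniqueness}

\begin{proposition}[Uniqueness]\label{unique}
Two solutions of \eqref{RF} with the same $\gamma$, the same $b_j$ and, if $\lda_0>0$, the same $a$, coincide.
\end{proposition}

\begin{proof}
Let the solutions be $e^{-\psi_1}\gamma$ and $e^{-\psi_2}\gamma$. Put $d=\psi_1-\psi_2$, which is smooth on $M$, and $f=e^{-\psi_2}-e^{-\psi_1}$. Then
\[
f_t=\Delta d,\qquad d=\mathcal Af\quad\text{with }1\le\mathcal A\le e^{\max(\psi_1,\psi_2)},\qquad\partial_\nu d=\tilde kd .
\]
By Lemma \ref{decay}, $\tilde k=k+O(e^{\delta t})$. By \eqref{uniform} and the linear growth of the area,
\begin{equation}\label{L1}
\int_\Sigma|f|\le Ce^{\delta t}.
\end{equation}
Let $Z>0$ be smooth on $M$ and spatially constant near each $p_j$. Kato's inequality $\operatorname{sgn}(d)\Delta d\le\Delta|d|$ gives, in the sense of distributions in time,
\begin{equation}\label{kato}
\frac d{dt}\int_\Sigma Z|f|\le\int_\Sigma(Z_t+\mathcal A\Delta Z)|f|+\int_{\pM}(\tilde kZ-\partial_\nu Z)|d| .
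\end{equation}
There is no contribution from $P$, because $f\,dA$ and $\Delta d\,dA$ extend smoothly to $M$. We now fix $\delta$ and consider only very negative times.

Suppose $\lda_0\le0$. Take $0<\lda<\delta$ and $Z=e^{-\lda t}\varphi$, with $\varphi$ from Lemma \ref{spec}(c). On the support of $\Delta\varphi$ we have $\mathcal A\to1$ uniformly, so the right-hand side of \eqref{kato} is nonpositive. By \eqref{L1}, $\int Z|f|\to0$ as $t\to-\infty$. Hence $f\equiv0$.

Suppose $\lda_0>0$, and assume $\delta\le\lda_0$. Let $q$ be smooth and supported in the core, with $q=0$ and $\partial_\nu q=K$ on $\pM$. Take
\[
Z=1+e^{-\lda_0t}(\Phi+e^{\delta t}q),
\]
which is comparable to $1+e^{-\lda_0t}\Phi$. For large $K$,
\[
\partial_\nu Z-\tilde kZ=e^{-\lda_0t}\big(Ke^{\delta t}+(k-\tilde k)\phi_0\big)-\tilde k\ge0 .
\]
By \eqref{Phi} and \eqref{uniform}, $\mathcal A=1+O(e^{\delta t})$ on the support of $\Phi$. Using \eqref{Phi} again,
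\[
Z_t+\mathcal A\Delta Z\le e^{-\lda_0t}\big(\Phi_t+\Delta\Phi-\lda_0\Phi+(\mathcal A-1)\Delta\Phi\big)+Ce^{\delta t}Z\le Ce^{\delta t}Z .
\]
So $\frac d{dt}\int Z|f|\le Ce^{\delta t}\int Z|f|$. By \eqref{L1} and Proposition \ref{sharp},
\[
\int_\Sigma Z|f|\le C\int_\Sigma|f|+Ce^{-\lda_0t}\int_\Sigma\phi_0|d|\longrightarrow0\qquad\text{as }t\to-\infty .
\]
Gronwall's inequality gives $f\equiv0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{flatlimit}, \ref{nocone}, \ref{tips} and \ref{sharp} give (i)--(iii) and admissibility. These conditions determine the data. The converse is Proposition \ref{existence} together with Proposition \ref{unique}. If $R$ vanishes somewhere, then \eqref{Reqn}, the strong maximum principle and Hopf's lemma show that the solution is static. By uniqueness, this happens exactly when $m=0$ and $a$ is zero or absent.
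\end{proof}

For the corollaries, note that the Gauss--Bonnet theorem for a $k$-flat metric reads
\begin{equation}\label{GBflat}
\int_{\pM}k\,ds_\gamma=2\pi(\chi(M)-m).
\end{equation}

\begin{proof}[Proof of Corollary \ref{convex}]
By \eqref{GB}, $M$ is a disk and $L(t)\le2\pi/\min k$, so Theorem \ref{main} applies. By \eqref{GBflat}, $m=0$. The developing map of $\gamma$ sends $\pM$ to a closed plane curve of positive curvature and total curvature $2\pi$. This curve is convex, so the map is an isometry onto a convex domain.

Conversely, any such domain is an admissible $k$-flat metric for its own boundary curvature, and a constant test function shows $\lda_0>0$. A time translation by $\tau$ multiplies $a$ by $e^{\lda_0\tau}$, so the solutions with $a>0$ form a single orbit. Isometries of $\gamma$ preserve $\phi_0$, and hence preserve the solution by uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{concave}]
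Since $k\le0$, the function $-1/(t-s)$ is a subsolution of \eqref{Reqn} for $t>s$. Letting $s\to-\infty$ gives $R\ge0$. Every $k$-flat metric has $\lda_0\le0$, so it is admissible and there is no parameter $a$. By \eqref{GBflat}, $m>\chi(M)$. The limit of the total curvature follows from \eqref{GB} and \eqref{GBflat}. It remains to show that each $P$ with $m>\chi(M)$ carries exactly one $k$-flat metric in the conformal class of a given metric $g_0$.

Let $R_0$ and $k_0$ be the curvatures of $g_0$. Solve the linear Neumann problem
\[
\Delta_{g_0}v_0=R_0-4\pi\sum_j\delta_{p_j},\qquad\partial_\nu v_0+2k_0=-2\kappa_0 .
\]
The compatibility condition fixes the constant $\kappa_0=2\pi(m-\chi(M))/L(g_0)$, which is positive. The $k$-flat metrics in question are the metrics $e^{v_0+2f}g_0$ with $f$ harmonic on $M$ and $\partial_\nu f=\kappa_0+ke^{v_0/2}e^f$. These functions $f$ are the critical points of
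\[
E(f)=\frac12\int_M|\nabla f|^2+\int_{\pM}\big(|k|e^{v_0/2}e^f-\kappa_0f\big),
\]
computed with respect to $g_0$. This functional is strictly convex on $H^1(M)$. Let $\bar f$ now denote the mean of $f$ on $\pM$ with weight $|k|e^{v_0/2}$. The Jensen and trace inequalities give
\[
E(f)\ge\tfrac12\|\nabla f\|_2^2-C\|\nabla f\|_2+C^{-1}e^{\bar f}-\kappa_0L(g_0)\bar f,
\]
so $E$ is coercive. It therefore has exactly one critical point. This is smooth, since $e^f\in L^q(\pM)$ for all $q<\infty$ by the Trudinger trace inequality.
\end{proof}

\appendix

\section{An ancient solution of unbounded boundary length}\label{app}

\begin{proposition}
On $[-1,1]\times S^1$ with $k=-1$ there is an ancient solution with $L(t)\to\infty$ as $t\to-\infty$.
\end{proposition}

\begin{proof}
Consider the flows $u(x,t)(dx^2+d\theta^2)$ with initial data
\[
u_n=\frac{n^2\sinh^2n}{\cosh^2(nx)} .
\]
These data have $k=-1$, $R>0$, and areas tending to infinity. Along each flow, $\log u$ stays even and concave. Its slope at $x=1$ is $-2\ell$, where $\ell=\sqrt{u(1,t)}$. Hence
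\[
\ell^2\le u\le\ell^2e^{2\ell},\qquad4\pi\ell^2\le A\le4\pi\ell^2e^{2\ell},\qquad A'=-8\pi\ell .
\]
While $A\ge1$, it follows that $-C\sqrt A\le A'\le-C^{-1}$, and that $u$ is bounded above and below in terms of $A$. So each flow with large $n$ exists until $A=1$, and we translate time so that this occurs at $t=0$. Then $1+|t|/C\le A(t)\le(1+C|t|)^2$ uniformly in $n$, and the initial times tend to $-\infty$. A subsequence converges to an ancient solution with $A(t)\to\infty$. Therefore $L=4\pi\ell\to\infty$.
\end{proof}

\end{document}
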